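\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\uc}{\underline{\mathsf{c}}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
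\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Hele-Shaw limit of a parabolic PKS system]{A short proof of the Hele-Shaw limit with surface tension and kinetic undercooling for a fully parabolic Patlak-Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp interface limit of the fully parabolic Patlak-Keller-Segel system with nonlinear diffusion is revisited. We give a short, self-contained proof of Rozowski's theorem that well-prepared solutions separate into two phases and, if their energies converge, approach a weak solution of a Hele-Shaw problem with surface tension and kinetic undercooling. Phase separation follows from one pointwise inequality. The curvature, the normal velocity and the undercooling term are all obtained by completing a square in one positive semidefinite matrix of limit measures. The pressure is estimated without elliptic regularity.

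The proof works on Lipschitz domains and dispenses with some of the original hypotheses. It also shows that, for anisotropic diffusion of the chemoattractant, the undercooling term carries a mobility factor that is missing from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sharp interface limit of a Patlak-Keller-Segel system}
The Patlak-Keller-Segel (PKS) system \cite{Pat,KS} couples a density of organisms $\rho$ to the concentration $\phi$ of an attractant that they emit. We study it in the form
\begin{equation}\tag{$P_\eps$}\label{Peps}
\begin{cases}
\alpha_0\partial_t\rho_\eps-\eps^{-1}\dv\big(\rho_\eps\nabla(f'(\rho_\eps)-\phi_\eps)\big)=0&\text{in }Q:=\left]0,T\right[\times\Omega,\\
\eps\partial_t\phi_\eps-\eps\dv(\sfA(x)\nabla\phi_\eps)=\eps^{-1}\big(\rho_\eps-\sfc(x)g'(\phi_\eps)\big)&\text{in }Q,\\
\rho_\eps\nabla(f'(\rho_\eps)-\phi_\eps)\cdot\vec n=\sfA\nabla\phi_\eps\cdot\vec n=0&\text{on }\left]0,T\right[\times\partial\Omega,\\
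(\rho_\eps,\phi_\eps)(0)=(\rho_\eps^\init,\phi_\eps^\init)&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\alpha_0>0$ is fixed, $\vec n$ is the outer unit normal, and small $\eps$ corresponds to a large population seen from far away. The model nonlinearities are $f(u)=u^m/(m-1)$ and $g(v)=|v|^q/q$, with $q\ge2$ and $1/m+1/q<1$.

As $\eps\to0^+$, the density approaches $\rho_+\chi_{E(t)}$, where $\rho_+>0$ is a constant and $E(t)$ is contained in the set $\Omega_0$ on which $\sfc$ is smallest. For the parabolic-elliptic system, the sets $E(t)$ follow a Hele-Shaw flow with surface tension \cite{KMW,Mel}. For the elliptic-parabolic system they follow a volume-preserving mean-curvature flow \cite{MR}. The fully parabolic system was treated by Rozowski \cite{Roz}. Its limit is a weak form of
\begin{equation}\tag{$P_0$}\label{P0}
\begin{cases}
\alpha_0\rho_+\vec v=-\nabla p,\qquad \dv\vec v=0&\text{in }E(t),\\[2pt]
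V=\vec v\cdot\vec\nu,\qquad p=\rho_+\gamma_0\Big(\kappa_\sfA+\dfrac{V}{|\vec\nu|_\sfA}\Big)&\text{on }\partial E(t)\cap\mathring\Omega_0,
\end{cases}
\end{equation}
together with no-flux and contact angle conditions on $\partial\Omega_0$. In \eqref{P0}, $\vec\nu$ and $V$ are the outer normal and the normal velocity of $\partial E(t)$, $\gamma_0>0$ is a constant, $|y|_\sfA:=\sqrt{y\cdot\sfA y}$, and $\kappa_\sfA$ is the mean curvature associated with the surface tension $|\vec\nu|_\sfA$. All of these evolution laws are derived under the hypothesis that the energies converge.

Our purpose is to give a short proof of the main theorem of \cite{Roz} (Theorem 2.2 there, Theorem \ref{thm:main} below), for all the coefficients and nonlinearities that it allows. One term of the statement has to be corrected: the weight $1/|\vec\nu|_\sfA$ in \eqref{P0} is absent from \cite{Roz}. It equals $1$ when $\sfA=I_d$, and Remark \ref{rmk:mobility} explains why it cannot be omitted otherwise.

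\subsection{What is simplified}
The argument differs from that of \cite{Roz} in four places.
\begin{enumerate}
\item The potential is treated as a function of the pair $(\rho,\phi)$. One inequality (Lemma \ref{lem:wells}) then yields the strong convergence of both unknowns, uniformly in time, and the structure of their limit. In \cite{Roz}, the density is reached through weak limits, convexity and mollification.
\item Equipartition of the energy, an anisotropic Reshetnyak theorem, the construction of $V$, and the convergence of the velocity term (the last two quoted in \cite{Roz} from \cite{MR}) are all replaced by the algebraic identity \eqref{eq:square}.
\item Inside $\Omega_0$, the pressure is bounded by one elementary lemma, whether or not $\sfc$ is constant (Lemma \ref{lem:necas}). This replaces Schauder estimates for two Neumann problems and a Whitney extension.
\item Outside $\Omega_0$, the pressure is bounded pointwise by the energy defect, using a Taylor expansion (Lemma \ref{lem:outside}). This replaces a weighted density estimate and a factorization of the pressure.
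\end{enumerate}
No result of \cite{Roz} or \cite{MR} is used. In particular, we do not need the $\Gamma$-convergence theorem of \cite{Roz}, and we do not reprove it.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the hypotheses, the theorem and a discussion of earlier work. Phase separation and the continuity equation are proved in Section \ref{sec:phase}. Section \ref{sec:velocity} draws the consequences of energy convergence, and Section \ref{sec:pressure} derives the pressure equation.

\section{Main result}\label{sec:results}

\subsection{Assumptions on the coefficients and nonlinearities}
Throughout, $\Omega\subset\R^d$ is a bounded, connected Lipschitz domain, $h^*$ denotes the Legendre transform of a function $h$, and the following standing assumptions of \cite{Roz} are in force.
\begin{enumerate}[leftmargin=4em]
\item[\bf(A)] $\sfA\in C^1(\cl\Omega;\R^{d\times d})$ is symmetric and uniformly positive definite.
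\item[\bf(C)] $\sfc\in C^1(\cl\Omega)$ and $\uc:=\min\sfc>0$. We put $\Omega_0:=\{\sfc=\uc\}$.
\item[\bf(G)] $g\in C^{1,1}_{\rm loc}(\R)$ is strictly convex, $g(0)=g'(0)=0$, and $g(v)\ge K_1|v|^q$ for large $|v|$, where $K_1>0$ and $q>1$.
\item[\bf(F)] $f\in C([0,\infty[)\cap C^1(]0,\infty[)$ is strictly convex, $f(0)=f'(0^+)=0$, and $f(u)\ge K_2u^m$ for large $u$, where $K_2>0$ and $m>q/(q-1)$. We set $f=+\infty$ on $]-\infty,0[$.
\item[\bf(F\&G)] The function $u\mapsto\big(f(u)-[\uc g]^*(u)\big)/u$ has a negative minimum $-\sfa$ on $]0,\infty[$, attained at exactly one point $\rho_+$.
\end{enumerate}
Note that $f,g\ge0$. Let $\phi_+:=([\uc g]^*)'(\rho_+)>0$ be the solution of $\uc g'(\phi_+)=\rho_+$.

For the pressure equation only, we assume that one of two cases holds.
\begin{enumerate}[leftmargin=4em]
\item[\bf(H)] (homogeneous destruction) $\sfc$ is constant, so that $\Omega_0=\cl\Omega$.
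\item[\bf(N)] (nonhomogeneous destruction) $f(u)=u^m/(m-1)$ for $u\ge0$. The set $\Omega_0$ is the closure of a Lipschitz open set, with outer normal $\vec n_0$, and $\partial\Omega_0\cap\partial\Omega=\emptyset$. There are $K>0$ and an open neighborhood $U$ of $\partial\Omega_0$ on which
\begin{equation}\label{eq:nondeg}
\dist(\cdot,\Omega_0)^2\le K(\sfc-\uc)\qquad\text{and}\qquad|\nabla\sfc\cdot\xi|\le K(\sfc-\uc)\|\xi\|_{C^1(\cl\Omega)}
\end{equation}
for every $\xi\in C^1(\cl\Omega;\R^d)$ with $\xi\cdot\vec n_0=0$ on $\partial\Omega_0$.
\end{enumerate}
After enlarging $K$, the inequalities \eqref{eq:nondeg} hold on all of $\cl\Omega$. Indeed, their left-hand sides vanish on the interior $\mathring\Omega_0$, and $\sfc-\uc$ has a positive lower bound on the compact set $\cl\Omega\setminus(U\cup\mathring\Omega_0)$. They hold trivially in case (H). In both cases $\Omega_0$ has finitely many components $\Omega_0^k$, each the closure of a connected Lipschitz domain.

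Condition (N) is implied by the corresponding hypotheses of \cite{Roz}. Those require in addition that $\partial\Omega_0\in C^{3,s}$ and that $g(v)\le C|v|^{m/(m-1)}$ near $0$, and we use neither.

\subsection{The energy}
For $x\in\cl\Omega$, $u\ge0$ and $v\in\R$, let
\begin{equation}\label{eq:H}
H(x,u,v):=f(u)+\sfa u-uv+\sfc(x)g(v)=W_*(v)+P(u,v)+(\sfc(x)-\uc)g(v),
\end{equation}
where
\[
W_*(v):=\uc g(v)-f^*(v-\sfa),\qquad P(u,v):=f(u)-u(v-\sfa)+f^*(v-\sfa).
\]
We have $P\ge0$ by the definition of $f^*$, and $W_*\ge0$ by Lemma \ref{lem:potential} below. The energy of \eqref{Peps} is
\[
\scG_\eps[\rho,\phi]:=\int_\Omega\frac1\eps H(x,\rho,\phi)+\frac\eps2|\nabla\phi|_\sfA^2\,dx .
\]
Put
\[
\gamma:=\frac1{\phi_+}\int_0^{\phi_+}\sqrt{2W_*(v)}\,dv,\qquad\gamma_0:=\gamma\frac{\phi_+}{\rho_+}.
\]
If $(\rho,\phi)=(\rho_+,\phi_+)\chi_E$, where $E\subset\Omega_0$ has finite perimeter in $\Omega$ and $\rho_+|E|=1$, we write $\nabla\rho=-\vec\nu\,|\nabla\rho|$ and define
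\[
\scG_0[\rho,\phi]:=\gamma\int_\Omega|\vec\nu|_\sfA\,d|\nabla\phi|=\gamma_0\int_\Omega|\vec\nu|_\sfA\,d|\nabla\rho| .
\]
For all other pairs, $\scG_0:=+\infty$. When $\rho\in L^\infty(0,T;BV(\Omega))$, we identify as usual its spatial gradient on $Q$ with the measure $-\vec\nu\,|\nabla\rho(t)|\,dt$.

\subsection{Weak solutions of \eqref{Peps}}
We use the notion of solution from \cite{Roz}. Let $\rho_\eps^\init$ be a probability density. A \emph{weak solution} is a triple with
\begin{gather*}
0\le\rho_\eps\in L^\infty(0,T;L^m(\Omega)),\qquad\vec v_\eps\in L^2(Q,\rho_\eps\,dx\,dt;\R^d),\\
\phi_\eps\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\cap L^\infty(0,T;L^q(\Omega))
\end{gather*}
that has the following properties, where $\vec j_\eps:=\rho_\eps\vec v_\eps$.
\begin{enumerate}
\item For all $\zeta\in C_c^1([0,T[\times\cl\Omega)$,
\begin{equation}\label{eq:cont-eps}
\int_\Omega\rho_\eps^\init\zeta(0)\,dx+\int_Q\rho_\eps\partial_t\zeta+\vec j_\eps\cdot\nabla\zeta\,dx\,dt=0 .
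\end{equation}
For all $\xi\in C_c^1(]0,T[\times\cl\Omega;\R^d)$ with $\xi\cdot\vec n=0$ on $\partial\Omega$,
\begin{equation}\label{eq:flux}
\alpha_0\int_Q\vec j_\eps\cdot\xi\,dx\,dt=\frac1\eps\int_Q\big[\rho_\eps f'(\rho_\eps)-f(\rho_\eps)\big]\dv\xi+\rho_\eps\nabla\phi_\eps\cdot\xi\,dx\,dt .
\end{equation}
It is understood here that $\rho_\eps f'(\rho_\eps)$ and $\rho_\eps\nabla\phi_\eps$ are locally integrable on $]0,T[\times\cl\Omega$.
\item The second equation of \eqref{Peps} holds a.e., $\sfA\nabla\phi_\eps\cdot\vec n=0$ in the sense of traces, and $\phi_\eps(0)=\phi_\eps^\init$.
\item For every $t\in[0,T]$,
\begin{equation}\label{eq:dissipation}
\scG_\eps[\rho_\eps(t),\phi_\eps(t)]+\int_0^t\!\!\int_\Omega\rho_\eps|\vec v_\eps|^2+\eps(\partial_t\phi_\eps)^2\,dx\,dt'\le\scG_\eps[\rho_\eps^\init,\phi_\eps^\init].
\end{equation}
\end{enumerate}
A factor $\alpha_0$ in front of $\rho_\eps|\vec v_\eps|^2$ would change only the constants below.

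\subsection{The singular limit}
Fix a sequence $\eps_n\to0^+$. We write $\rho_n$ for $\rho_{\eps_n}$, and so on, and we do not relabel subsequences. The data are \emph{well-prepared} if
\begin{equation}\tag{WP}\label{WP}
\cl\scG:=\sup_n\scG_{\eps_n}[\rho_n^\init,\phi_n^\init]<\infty .
\end{equation}
The \emph{energy convergence} hypothesis for a limit $(\rho,\phi)$ is
\begin{equation}\tag{EC}\label{EC}
\lim_{n\to\infty}\int_0^T\scG_{\eps_n}[\rho_n(t),\phi_n(t)]\,dt=\int_0^T\scG_0[\rho(t),\phi(t)]\,dt .
\end{equation}
Let $(\zeta)_D$ denote the mean of $\zeta$ over $D$. In cases (H) and (N), the approximate pressures are
\begin{equation}\label{eq:pn}
\pi_n:=\frac{\rho_n\big(f'(\rho_n)+\sfa-\phi_n\big)}{\eps_n},\qquad p_n(t):=\pi_n(t)-\sum_k(\pi_n(t))_{\Omega_0^k}\,\chi_{\Omega_0^k}.
\end{equation}
Fix $s\in\left]0,1\right[$. The spaces of test functions are, in case (H),
\[
\cX:=\{\zeta\in C^{0,s}(\cl\Omega):(\zeta)_\Omega=0\},\qquad\cV:=\{\xi\in L^2(0,T;C^{1,s}(\cl\Omega;\R^d)):\xi\cdot\vec n|_{\partial\Omega}=0\},
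\]
and, in case (N),
\begin{align*}
\cX&:=\{\zeta\in C^{1,s}(\cl\Omega):\zeta|_{\partial\Omega_0}=0\text{ and }(\zeta)_{\Omega_0^k}=0\text{ for all }k\},\\
\cV&:=\{\xi\in L^2(0,T;C^{2,s}(\cl\Omega;\R^d)):\xi\cdot\vec n|_{\partial\Omega}=0,\ \xi\cdot\vec n_0|_{\partial\Omega_0}=0,\ \dv\xi|_{\partial\Omega_0}=0\}.
\end{align*}
An integrable function acts on $\cX$ by integration over $\Omega$. We use the convention $(\nabla\xi)_{ki}=\partial_i\xi^k$ and sum over repeated indices of coordinates.

\begin{theorem}\label{thm:main}
Let $(\rho_n,\vec v_n,\phi_n)$ be weak solutions of \eqref{Peps} with $\eps=\eps_n$ whose data satisfy \eqref{WP}.
\begin{enumerate}[label=(\roman*)]
\item (phase separation) There are
\[
\rho\in L^\infty(0,T;BV(\Omega;\{0,\rho_+\}))\cap BV(Q)\cap C^{1/2}([0,T];L^1(\Omega)),\qquad\vec j\in L^2(0,T;L^{\frac{2m}{m+1}}(\Omega;\R^d))
\]
such that, along a subsequence, $\rho_n\to\rho$ in $L^\infty(0,T;L^1(\Omega))$, $\phi_n\to\phi:=\frac{\phi_+}{\rho_+}\rho$ in $C([0,T];L^1(\Omega))$, and $\vec j_n\wto\vec j$ weakly in $L^2(0,T;L^{\frac{2m}{m+1}}(\Omega;\R^d))$. For every $t$, the function $\rho(t)$ has mass $1$ and vanishes a.e.\ outside $\Omega_0$.

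\item (continuity equation) There is $\vec v\in L^2(Q,\rho\,dx\,dt;\R^d)$ such that $\vec j=\rho\vec v$ and
\begin{equation}\label{eq:cont}
\int_\Omega\rho(0)\zeta(0)\,dx+\int_Q\rho\,\partial_t\zeta+\rho\vec v\cdot\nabla\zeta\,dx\,dt=0\qquad\forall\,\zeta\in C^1_c([0,T[\times\cl\Omega).
\end{equation}

\item (conditional convergence) Suppose that this subsequence satisfies \eqref{EC}. Then there is $V\in L^2(Q,|\nabla\rho|\,dt)$ such that
\begin{equation}\label{eq:normal}
\int_Q\rho\vec v\cdot\nabla\zeta\,dx\,dt=\int_0^T\!\!\int_\Omega V\zeta\,d|\nabla\rho(t)|\,dt\qquad\forall\,\zeta\in C^1_c([0,T[\times\cl\Omega).
\end{equation}
If moreover \textup{(H)} or \textup{(N)} holds, then a further subsequence of $p_n$ converges weakly, and hence weakly-$*$, in $L^2(0,T;\cX^*)$ to some $p$. For all $\xi\in\cV$,
\begin{equation}\label{eq:FBC}
\begin{aligned}
&\int_Q\rho\vec v\cdot\xi\,dx\,dt-\frac1{\alpha_0}\int_0^T\langle p(t),\dv\xi(t)\rangle\,dt
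=-\frac{\gamma_0}{\alpha_0}\int_0^T\!\!\int_\Omega\frac{V}{|\vec\nu|_\sfA}\,\vec\nu\cdot\xi\,d|\nabla\rho(t)|\,dt\\
&\quad-\frac{\gamma_0}{\alpha_0}\int_0^T\!\!\int_\Omega\Big[\dv\xi-\frac{\sfA\vec\nu}{|\vec\nu|_\sfA}\otimes\frac{\vec\nu}{|\vec\nu|_\sfA}:(\nabla\xi)^\top+\frac12\frac{\vec\nu}{|\vec\nu|_\sfA}\otimes\frac{\vec\nu}{|\vec\nu|_\sfA}:(\xi^k\partial_k\sfA)\Big]|\vec\nu|_\sfA\,d|\nabla\rho(t)|\,dt .
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

Equations \eqref{eq:cont}, \eqref{eq:normal} and \eqref{eq:FBC} form the weak formulation of \eqref{P0}.

\begin{remark}[the mobility]\label{rmk:mobility}
In \cite{Roz}, the first integral on the right of \eqref{eq:FBC} is printed with $V$ in place of $V/|\vec\nu|_\sfA$. The quantities $\vec j$, $V$ and $p$ are determined by the approximating subsequence. So if the printed identity also holds, we may subtract it from \eqref{eq:FBC} and test with fields supported in $\mathring\Omega_0$. This gives $V(1-|\vec\nu|_\sfA)=0$ a.e.\ on the free boundary inside $\mathring\Omega_0$. For constant $\sfc$ and $\sfA=\lambda I_d$ with $\lambda\ne1$, the printed identity can therefore hold only when the limit is stationary.

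Scaling gives an independent check. If $(\rho_\eps,\phi_\eps)$ solves \eqref{Peps} with $\sfA=I_d$, then $(\rho_\eps,\phi_\eps)(\lambda t,x)$ solves it with $\sfA=\lambda I_d$ and parameters $\eps/\sqrt\lambda$ and $\alpha_0/\sqrt\lambda$. This change multiplies $p$, $\kappa_\sfA$ and $V/|\vec\nu|_\sfA$ by $\sqrt\lambda$, but it multiplies $V$ by $\lambda$. A mobility equal to the surface tension is familiar from the anisotropic Allen-Cahn equation \cite{BP}; see also \cite{LSU}.
\end{remark}

\subsection{Relationship to prior work}
The theorem, the splitting \eqref{eq:H}, the pressure \eqref{eq:pn} and the identity in Lemma \ref{lem:variation} come from \cite{Roz}, which builds on \cite{KMW,Mel,MR}. Jang and Mellet \cite{JM} recently obtained a related limit for a parabolic-elliptic system with several species. Compactness through a primitive of $\sqrt{2W_*}$ is the Modica-Mortola argument \cite{Mod}, and hypotheses like \eqref{EC} go back to Luckhaus and Sturzenhecker \cite{LSt}.

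Under such a hypothesis, the curvature term is usually handled by equipartition and Reshetnyak's theorem \cite{LM,CNP}. The velocity term is usually handled by approximating the normal with continuous fields and estimating a tilt excess \cite{LS,LSU}. The square in \eqref{eq:square} is the one behind those estimates and behind the relative entropy of \cite{FLS}. We complete it after passing to the limit, when the exact normal can be used and no approximation is needed. Matrices of limit measures of space-time gradients appear in the product estimate of Sandier and Serfaty \cite{SS}. Positivity of such a Gram matrix is also used by Dai, Fu, Wang and Wang \cite{DFWW} to bound an action from below. Here we adjoin a row for the potential and use the case of equality.

Bounding the pressure by duality follows \cite{JKM,KMW,Roz}. Lemma \ref{lem:necas} is an endpoint relative of Ne\v cas' inequality \cite{Nec}, proved with the classical averaging over cones that also underlies Bogovski\u\i's formula \cite{Bog}. Lemma \ref{lem:outside} adapts the usual proof of Glaeser's inequality for the derivative of a nonnegative function \cite{Gla}.

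\section{Phase separation and the limiting continuity equation}\label{sec:phase}

From now on, $C$ denotes constants independent of $n$, $t$ and the test functions.

\subsection{The potential $H$}

\begin{lemma}[wells and coercivity]\label{lem:potential}
The function $W_*$ is continuous and nonnegative, with zeros $\{0,\phi_+\}$. The function $H$ is continuous and nonnegative, and it vanishes only if $(u,v)=(0,0)$, or if $x\in\Omega_0$ and $(u,v)=(\rho_+,\phi_+)$. Moreover,
\begin{equation}\label{eq:coercive}
u^m+|v|^q+f(u)+g(v)\le C\big(1+H(x,u,v)\big).
\end{equation}
\end{lemma}

\begin{proof}
Continuity holds because $f^*$ is finite and convex. Let $H_0(u,v):=f(u)+\sfa u-uv+\uc g(v)$, so that $H=H_0+(\sfc-\uc)g$. The minimum of $H_0$ over $v$ is $f(u)+\sfa u-[\uc g]^*(u)$, and it is attained only where $\uc g'(v)=u$. By (F\&G), this minimum is nonnegative and vanishes exactly for $u\in\{0,\rho_+\}$. So $H_0\ge0$, with zeros $(0,0)$ and $(\rho_+,\phi_+)$. The minimum of $H_0$ over $u$ is attained and equals $W_*(v)$. The claims about signs and zeros follow.

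Since $1/m+1/q<1$, Young's inequality and the growth conditions give $u|v|\le\frac12f(u)+\frac12\uc g(v)+C$. This implies \eqref{eq:coercive}.
\end{proof}

Define
\[
F(v):=\int_0^v\chi_{[0,\phi_+]}(v')\sqrt{2W_*(v')}\,dv',\qquad\Psi:=F/\gamma_0 .
\]
The function $F$ is $C^1$ and Lipschitz, with $(F')^2\le2W_*$. Also $0\le\Psi\le\rho_+$, $\Psi(0)=0$ and $\Psi(\phi_+)=\rho_+$.

\begin{lemma}[distance to the wells]\label{lem:wells}
For each $\delta>0$ there is $C_\delta$ such that, for all $x\in\cl\Omega$, $u\ge0$ and $v\in\R$,
\begin{equation}\label{eq:wells}
|u-\Psi(v)|+\Big|v-\frac{\phi_+}{\rho_+}\Psi(v)\Big|+\Psi(v)\big(\rho_+-\Psi(v)\big)+(\sfc(x)-\uc)\Psi(v)\le\delta+C_\delta H(x,u,v).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is continuous, vanishes wherever $H$ does, and grows at most linearly. By \eqref{eq:coercive}, it is at most $H$ when $u+|v|\ge R$, for some large $R$. On the compact set where $u+|v|\le R$ and the left-hand side is at least $\delta$, the function $H$ has a positive lower bound.
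\end{proof}

\subsection{Compactness (Proof of Theorem \ref{thm:main}-(i),(ii))}
The rest of the paper is written in terms of
\[
\psi_n:=F(\phi_n),\qquad w_n:=\frac{F'(\phi_n)}{\sqrt{\eps_n}},\qquad z_n:=\sqrt{\eps_n}\,\nabla\phi_n,\qquad b_n:=\sqrt{\eps_n}\,\partial_t\phi_n .
\]
By the chain rule,
\begin{equation}\label{eq:chain}
\nabla\psi_n=w_nz_n,\qquad\partial_t\psi_n=w_nb_n .
\end{equation}
Let $e_n:=\eps_n^{-1}H(x,\rho_n,\phi_n)+\frac12|z_n|_\sfA^2$ be the energy density, and define the defect $r_n$ by
\begin{equation}\label{eq:split}
e_n=\tfrac12w_n^2+\tfrac12|z_n|_\sfA^2+r_n .
\end{equation}
From \eqref{eq:H} and $(F')^2\le2W_*$ we get
\begin{equation}\label{eq:defect}
\eps_nr_n\ge P(\rho_n,\phi_n)+(\sfc-\uc)g(\phi_n)\ge0 .
\end{equation}
Finally, \eqref{eq:dissipation} and \eqref{WP} give
\begin{equation}\label{eq:bounds}
\sup_{t\in[0,T]}\int_\Omega e_n(t)\,dx\le\cl\scG,\qquad\int_Q\rho_n|\vec v_n|^2+b_n^2\,dx\,dt\le\cl\scG .
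\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}-(i),(ii)]
\textbf{Step 1:} (Compactness of $\psi_n$) The functions $\psi_n$ are uniformly bounded. By \eqref{eq:chain}, \eqref{eq:bounds} and the Cauchy-Schwarz inequality,
\[
\sup_t\|\nabla\psi_n(t)\|_{L^1(\Omega)}\le C,\qquad\int_0^T\|\partial_t\psi_n(t)\|_{L^1(\Omega)}^2\,dt\le C .
\]
The second bound gives $\|\psi_n(t)-\psi_n(t')\|_{L^1}\le C|t-t'|^{1/2}$. Since $W^{1,1}(\Omega)$ embeds compactly in $L^1(\Omega)$, the Arzel\`a-Ascoli theorem provides a subsequence and a function $\rho$ with
\[
\Psi(\phi_n)=\psi_n/\gamma_0\to\rho\quad\text{in }C([0,T];L^1(\Omega)).
\]
The bounds pass to the limit, so $\rho\in L^\infty(0,T;BV(\Omega))\cap BV(Q)\cap C^{1/2}([0,T];L^1(\Omega))$.

\smallskip
\textbf{Step 2:} (Phase separation) Evaluate \eqref{eq:wells} at $(x,\rho_n(t,x),\phi_n(t,x))$ and integrate over $\Omega$. The result is at most $\delta|\Omega|+C_\delta\cl\scG\eps_n$. Hence each of the four nonnegative terms on the left tends to $0$ in $L^1(\Omega)$, uniformly in $t$. The first two give the stated convergence of $\rho_n$ and $\phi_n$. The last two give $\rho(t)(\rho_+-\rho(t))=0$ and $(\sfc-\uc)\rho(t)=0$ a.e., for every $t$. The same estimate applied to the initial data gives $\rho_n^\init\to\rho(0)$ in $L^1(\Omega)$.

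\smallskip
\textbf{Step 3:} (The flux) By \eqref{eq:coercive}, $\rho_n$ is bounded in $L^\infty(0,T;L^m(\Omega))$. H\"older's inequality gives
\begin{equation}\label{eq:jbound}
\|\vec j_n(t)\|_{L^{2m/(m+1)}}\le\|\rho_n(t)\|_{L^m}^{1/2}\,\|\sqrt{\rho_n}\,\vec v_n(t)\|_{L^2}.
\end{equation}
Along a subsequence, then, $\vec j_n\wto\vec j$ in $L^2(0,T;L^{\frac{2m}{m+1}})$ and $\sqrt{\rho_n}\,\vec v_n\wto\vec k$ in $L^2(Q)$. Since $\sqrt{\rho_n}\to\sqrt\rho=\rho/\sqrt{\rho_+}$ strongly in $L^2(Q)$, we obtain $\vec j=\rho\vec v$ with $\vec v:=\vec k/\sqrt{\rho_+}$. Letting $n\to\infty$ in \eqref{eq:cont-eps} gives \eqref{eq:cont}. Test functions independent of $x$ then show that $\int_\Omega\rho(t)\,dx=\int_\Omega\rho(0)\,dx=1$.
\end{proof}

\section{Normal velocity of the free boundary}\label{sec:velocity}

Assume \eqref{EC} from now on. Set
\[
\mu:=\gamma_0|\vec\nu|_\sfA\,|\nabla\rho(t)|\,dt,\qquad N:=\vec\nu/|\vec\nu|_\sfA .
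\]
We regard $\mu$ as a measure on the compact set $\cl Q$ that gives no mass to $\partial Q$. Then $|N|_\sfA=1$ holds $\mu$-a.e., $\gamma_0\nabla\rho=-N\mu$ in $Q$, and \eqref{EC} says that $\int_Qe_n\,dx\,dt\to\mu(\cl Q)$.

\subsection{The Gram matrix of the limit}
In this subsection, $\wto$ denotes convergence against all functions in $C(\cl Q)$.

\begin{proposition}[limits of the quadratic terms]\label{prop:gram}
There is $V\in L^2(Q,|\nabla\rho|\,dt)$ such that, along a subsequence, $r_n\to0$ in $L^1(Q)$ and
\[
e_n\wto\mu,\qquad z_n\otimes z_n\wto N\otimes N\,\mu,\qquad w_nb_n\wto\frac{V}{|\vec\nu|_\sfA}\,\mu,\qquad b_nz_n\wto-\frac{V}{|\vec\nu|_\sfA}N\,\mu .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1:} (The matrix) By \eqref{eq:split} and \eqref{eq:bounds}, the vector $Y_n:=(w_n,z_n^1,\dots,z_n^d,b_n)$ is bounded in $L^2(Q;\R^{d+2})$ and $r_n$ is bounded in $L^1(Q)$. Along a subsequence, $Y_n\otimes Y_n$ and $r_n$ converge to measures on $\cl Q$. Choose a finite positive measure $\lambda$ with respect to which these limits and $\mu$ are absolutely continuous, and write
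\[
Y_n\otimes Y_n\wto M\lambda,\qquad r_n\wto r\lambda,\qquad\mu=\theta\lambda .
\]
Then $r\ge0$ and $\theta\ge0$. For each $y\in\mathbb Q^{d+2}$, the measure $(y\cdot My)\lambda$ is the limit of $(y\cdot Y_n)^2\ge0$. So the symmetric matrix $M$ is positive semidefinite $\lambda$-a.e.

Let $\mathbf w,\mathbf z^1,\dots,\mathbf z^d,\mathbf b\in\R^{d+2}$ be the columns of $M^{1/2}$. The entries of $M$ are their scalar products. In other words, \emph{the product of any two entries of $Y_n$ converges to $\lambda$ times the scalar product of the corresponding columns}. In particular, by \eqref{eq:split},
\[
e_n\wto e\lambda,\qquad e:=\tfrac12|\mathbf w|^2+\tfrac12\sfA^{ik}\,\mathbf z^i\cdot\mathbf z^k+r .
\]

\smallskip
\textbf{Step 2:} (Completing the square) In the sense of distributions on $Q$, we have $w_nz_n=\nabla\psi_n\to\gamma_0\nabla\rho=-N\mu$. Up to a $\lambda$-null set, $\{\theta>0\}$ is contained in $Q$. Therefore
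\[
\mathbf w\cdot\mathbf z^i=-\theta N^i\quad\text{and}\quad\sfA^{ik}N^iN^k=1\qquad\lambda\text{-a.e.\ on }\{\theta>0\}.
\]
Put $N:=0$ on $\{\theta=0\}$. Expanding the product below, we find that $\lambda$-a.e.\ on $\cl Q$
\begin{equation}\label{eq:square}
e-\theta=\tfrac12\sfA^{ik}\,(\mathbf z^i+N^i\mathbf w)\cdot(\mathbf z^k+N^k\mathbf w)+\tfrac12|\mathbf w|^2\chi_{\{\theta=0\}}+r .
\end{equation}
By \eqref{EC}, the left-hand side has integral zero with respect to $\lambda$. The three terms on the right are nonnegative, so each of them vanishes. As $\sfA$ is positive definite, we conclude that $\lambda$-a.e.
\begin{equation}\label{eq:rigid}
r=0,\qquad\mathbf z^i=-N^i\mathbf w,\qquad\theta=e=|\mathbf w|^2 .
\end{equation}
The last equality follows by inserting the first two into the definition of $e$, and using $\mathbf w=0$ on $\{\theta=0\}$.

\smallskip
\textbf{Step 3:} (Reading off the limits) Since $r_n\ge0$ and $r=0$, we have $r_n\to0$ in $L^1(Q)$. The limits of $e_n$ and $z_n\otimes z_n$ follow from $e=\theta$ and $\mathbf z^i\cdot\mathbf z^k=N^iN^k\theta$. Define $V:=|\vec\nu|_\sfA\,(\mathbf w\cdot\mathbf b)/\theta$ on $\{\theta>0\}$. Because $\mathbf w$ vanishes on $\{\theta=0\}$, \eqref{eq:rigid} gives
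\[
(\mathbf w\cdot\mathbf b)\lambda=\frac V{|\vec\nu|_\sfA}\mu,\qquad(\mathbf b\cdot\mathbf z^i)\lambda=-N^i(\mathbf w\cdot\mathbf b)\lambda=-\frac V{|\vec\nu|_\sfA}N^i\mu .
\]
These are the two remaining limits. Finally, $(\mathbf w\cdot\mathbf b)^2\le\theta|\mathbf b|^2$ implies
\[
\int\frac{V^2}{|\vec\nu|_\sfA^2}\,d\mu\le\int|\mathbf b|^2\,d\lambda=\lim_{n\to\infty}\int_Qb_n^2\,dx\,dt\le\cl\scG .\qedhere
\]
\end{proof}

\subsection{The velocity law (Proof of \eqref{eq:normal})}
For $\zeta\in C_c^1([0,T[\times\cl\Omega)$, \eqref{eq:chain} gives
\[
\int_Qw_nb_n\zeta\,dx\,dt=-\int_\Omega\psi_n(0)\zeta(0)\,dx-\int_Q\psi_n\partial_t\zeta\,dx\,dt .
\]
By Proposition \ref{prop:gram}, the left-hand side tends to $\gamma_0\int_0^T\!\int_\Omega V\zeta\,d|\nabla\rho(t)|\,dt$. Since $\psi_n\to\gamma_0\rho$ in $C([0,T];L^1(\Omega))$, \eqref{eq:cont} shows that the right-hand side tends to $\gamma_0\int_Q\rho\vec v\cdot\nabla\zeta\,dx\,dt$. This proves \eqref{eq:normal}.

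\section{Derivation of the pressure equation}\label{sec:pressure}

In this section we also assume (H) or (N). Let $\cT$ be the closed subspace of $C^1(\cl\Omega;\R^d)$ consisting of the fields tangent to $\partial\Omega$ and to $\partial\Omega_0$. For $\xi\in\cT$, put
\[
\sfB[\xi]:=(\nabla\xi)\sfA-\tfrac12\xi^k\partial_k\sfA .
\]

\subsection{The undercooling and curvature terms}

\begin{lemma}[first variation]\label{lem:variation}
For a.e.\ $t$ and all $\xi\in\cT$,
\begin{equation}\label{eq:variation}
\int_\Omega\pi_n\dv\xi\,dx=\int_\Omega(\alpha_0\vec j_n-b_nz_n)\cdot\xi+e_n\dv\xi-z_n\cdot\sfB[\xi]z_n+\frac{g(\phi_n)}{\eps_n}\nabla\sfc\cdot\xi\,dx .
\end{equation}
Consequently, there are functions $L_n$, bounded in $L^2(0,T)$, such that
\begin{equation}\label{eq:Ln}
\Big|\int_\Omega\pi_n(t)\dv\xi\,dx\Big|\le L_n(t)\|\xi\|_{C^1(\cl\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$. Since $\cT$ is separable, \eqref{eq:flux} implies that for a.e.\ $t$ and all $\xi\in\cT$
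\begin{equation}\label{eq:flux-t}
\alpha_0\int_\Omega\vec j\cdot\xi\,dx=\frac1\eps\int_\Omega[\rho f'(\rho)-f(\rho)]\dv\xi+\rho\nabla\phi\cdot\xi\,dx .
\end{equation}
For a.e.\ $t$ we also have $\phi\in H^2(\Omega)$ and $\rho\nabla\phi\in L^1(\Omega)$, and the equation for $\phi$ gives $\rho-\sfc g'(\phi)\in L^2(\Omega)$. Hence $g'(\phi)\nabla\phi\in L^1(\Omega)$. By \eqref{eq:coercive}, $g(\phi)\in L^1(\Omega)$. Truncating $\phi$ and using dominated convergence, we get $g(\phi)\in W^{1,1}(\Omega)$ with $\nabla g(\phi)=g'(\phi)\nabla\phi$. The field
\[
X:=\big(\eps^{-1}\sfc g(\phi)+\tfrac12|z|_\sfA^2\big)\xi-(\xi\cdot z)\sfA z
\]
therefore belongs to $W^{1,1}(\Omega;\R^d)$. Its normal trace is zero, so $\int_\Omega\dv X\,dx=0$. Using the symmetry of $\sfA$ and the equation for $\phi$, we compute
\[
\dv X=\big(\eps^{-1}\sfc g(\phi)+\tfrac12|z|_\sfA^2\big)\dv\xi-z\cdot\sfB[\xi]z+\eps^{-1}g(\phi)\nabla\sfc\cdot\xi+\big(\eps^{-1}\rho\nabla\phi-bz\big)\cdot\xi .
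\]
Use this to eliminate $\rho\nabla\phi\cdot\xi$ from \eqref{eq:flux-t}. The resulting coefficient of $\dv\xi$ is
\[
\eps^{-1}\big[\rho f'(\rho)-f(\rho)-\sfc g(\phi)\big]-\tfrac12|z|_\sfA^2=\pi-e,
\]
which proves \eqref{eq:variation}.

By \eqref{eq:nondeg} and \eqref{eq:defect}, the last term of \eqref{eq:variation} satisfies
\begin{equation}\label{eq:obstacle}
\eps_n^{-1}g(\phi_n)|\nabla\sfc\cdot\xi|\le Kr_n\|\xi\|_{C^1(\cl\Omega)} .
\end{equation}
So \eqref{eq:Ln} holds with $L_n(t):=C\big(1+\|\vec j_n(t)\|_{L^1}+\|b_n(t)\|_{L^2}\big)$. This is bounded in $L^2(0,T)$ by \eqref{eq:bounds} and \eqref{eq:jbound}.
\end{proof}

\begin{proposition}[convergence of the first variations]\label{prop:limit}
For every $\xi\in L^2(0,T;\cT)$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\int_0^T\!\!\int_\Omega\pi_n\dv\xi\,dx\,dt=\alpha_0\int_Q\rho\vec v\cdot\xi\,dx\,dt+\int_Q\Big[\frac V{|\vec\nu|_\sfA}N\cdot\xi+\dv\xi-N\cdot\sfB[\xi]N\Big]d\mu .
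\end{equation}
\end{proposition}

\begin{proof}
For $\xi\in C([0,T];\cT)$, integrate \eqref{eq:variation} in time and apply $\vec j_n\wto\rho\vec v$, Proposition \ref{prop:gram} and \eqref{eq:obstacle}. Such fields are dense in $L^2(0,T;\cT)$. By \eqref{eq:Ln}, the integrals on the left of \eqref{eq:limit} are uniformly bounded linear functionals on this space. The right-hand side is also a bounded functional, because $\rho\vec v\in L^2(Q)$, $V\in L^2(\mu)$ and $\rho\in L^\infty(0,T;BV(\Omega))$. The general case follows.
\end{proof}

\subsection{The pressure inside $\Omega_0$}
The next lemma converts \eqref{eq:Ln} into a bound on $p_n$.

\begin{lemma}[a function is controlled by its gradient]\label{lem:necas}
Let $D\subset\R^d$ be a bounded, connected Lipschitz domain and let $0<\sigma<1$. Suppose that $\pi\in L^1(D)$ satisfies
\[
\Big|\int_D\pi\dv\xi\,dx\Big|\le L\|\xi\|_{C^1}\qquad\forall\,\xi\in C_c^\infty(D;\R^d).
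\]
Then, with $C$ depending only on $D$ and $\sigma$,
\[
\Big|\int_D\big(\pi-(\pi)_D\big)\zeta\,dx\Big|\le CL\|\zeta\|_{C^{0,\sigma}(\cl D)}\qquad\forall\,\zeta\in C^{0,\sigma}(\cl D).
\]
\end{lemma}

\begin{proof}
Since $D$ is Lipschitz, there are a finite smooth partition of unity $\{\vartheta_i\}$ on $\cl D$, vectors $h_i$, and $\tau_1>0$ such that
\begin{equation}\label{eq:cone}
B(y+\tau h_i,2\tau)\subset D\qquad\text{for }y\in S_i:=\cl D\cap\supp\vartheta_i\text{ and }0<\tau\le\tau_1 .
\end{equation}
In a boundary chart, $h_i$ is a large multiple of the inward coordinate direction. On an interior patch, $h_i=0$.

Cover the compact set $S:=\bigcup_i(S_i+\tau_1h_i)\subset D$ by finitely many balls compactly contained in $D$, and join their centers by polygonal paths in $D$. This gives a compact set $S'\subset D$ within which any two points of $S$ are joined by a path of length at most $C$. Fix $0<\tau_0<\min\{\tau_1,\dist(S',\partial D)\}$.

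Let $\eta\in C_c^\infty(B(0,1))$ have integral $1$. For any kernel $k$, write $k_\tau:=\tau^{-d}k(\cdot/\tau)$. At points $x\in D$ with $\dist(x,\partial D)>\tau_0$, define
\[
\bar\pi(x):=\int_D\pi(x')\eta_{\tau_0}(x'-x)\,dx' .
\]
Testing the hypothesis with constant vectors times $\eta_{\tau_0}(\cdot-x)$ gives $|\nabla\bar\pi|\le CL$. By \eqref{eq:cone}, for $y\in S_i$ the segment from $y+\tau_0h_i$ to $y+\tau_1h_i\in S$ lies in the domain of $\bar\pi$. So does $S'$. If $\beta$ is the value of $\bar\pi$ at a fixed point of $S$, it follows that
\begin{equation}\label{eq:beta}
|\bar\pi(y+\tau_0h_i)-\beta|\le CL\qquad\text{for all }i\text{ and }y\in S_i .
\end{equation}

Now fix $i$ and $\zeta$ with $\|\zeta\|_{C^{0,\sigma}}\le1$. Let $\varphi:=\vartheta_i\zeta\chi_D$, $\omega:=\eta(\cdot-h_i)$ and $\Xi(y):=y\,\omega(y)$. Then $\dv\Xi_\tau=-\partial_\tau\omega_\tau$. By \eqref{eq:cone}, $\varphi*\Xi_\tau$ is supported in $\{x\in D:\dist(x,\partial D)\ge\tau\}$. For $0<\delta<\tau_0$ we therefore have
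\[
\xi:=\int_\delta^{\tau_0}\varphi*\Xi_\tau\,d\tau\in C_c^\infty(D;\R^d),\qquad\dv\xi=\varphi*\omega_\delta-\varphi*\omega_{\tau_0},\qquad|\xi|\le C .
\]
To bound the gradient at $x\in D$, let $\ell:=\dist(x,\partial D)$ and write
\[
\nabla\xi(x)=\int_\delta^{\tau_0}\Big(\int\varphi(x-\tau y)\nabla\Xi(y)\,dy\Big)\frac{d\tau}\tau .
\]
The inner integral is always $O(1)$, and it vanishes for $\tau>\ell$. For $\tau<\ell/(1+|h_i|)$ it involves only points of $D$, where $\varphi$ is H\"older continuous. Since $\int\nabla\Xi\,dy=0$, it is then $O(\tau^\sigma)$. Thus
\[
|\nabla\xi(x)|\le C\int_0^{\tau_0}\tau^{\sigma-1}\,d\tau+C\log(1+|h_i|)\le C,
\]
independently of $\delta$ and $x$.

Test the hypothesis with $\xi$ and let $\delta\to0^+$. Since $\varphi*\omega_\delta\to\varphi$ pointwise and boundedly in $D$, we obtain
\[
\Big|\int_D\pi\varphi\,dx-\int_D\varphi(y)\,\bar\pi(y+\tau_0h_i)\,dy\Big|=\Big|\int_D\pi\,(\varphi-\varphi*\omega_{\tau_0})\,dx\Big|\le CL .
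\]
Using \eqref{eq:beta} and summing over $i$ gives $|\int_D(\pi-\beta)\zeta\,dx|\le CL\|\zeta\|_{C^{0,\sigma}}$ for every $\zeta$. Apply this to $\zeta-(\zeta)_D$ to conclude.
\end{proof}

\subsection{The pressure outside $\Omega_0$}

\begin{lemma}[weighted pressure bound]\label{lem:outside}
In case \textup{(N)}, $\dist(x,\Omega_0)\,|\pi_n|\le Cr_n$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Write $u=\rho_n(t,x)$ and $v=\phi_n(t,x)$. Since $f$ is a power with exponent $m>1$,
\begin{equation}\label{eq:power}
f((1+\tau)u)-f(u)-\tau uf'(u)\le C\tau^2\big[f(u)-2f(u/2)\big]\qquad\text{for }|\tau|\le\tfrac12 .
\end{equation}
The inequalities $P\ge0$ and $W_*\ge0$ give
\[
f(u)-2f(u/2)=P(u,v)-2P(u/2,v)+f^*(v-\sfa)\le P(u,v)+\uc g(v).
\]
Recalling that $\eps_n\pi_n=u(f'(u)+\sfa-v)$, we deduce
\[
0\le P((1+\tau)u,v)\le P(u,v)+\tau\eps_n\pi_n+C\tau^2\big[P(u,v)+\uc g(v)\big].
\]
Choose $|\tau|=\dist(x,\Omega_0)/(2\diam\Omega)$, with sign opposite to that of $\pi_n$. Then $\tau^2\le C(\sfc(x)-\uc)$ by \eqref{eq:nondeg}, and \eqref{eq:defect} yields
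\[
|\tau|\,\eps_n|\pi_n|\le C\big[P(u,v)+(\sfc(x)-\uc)g(v)\big]\le C\eps_nr_n .\qedhere
\]
\end{proof}

\begin{remark}
The particular form of $f$ in (N) is used only through \eqref{eq:power}, which is linear in $f$. So in (N) one may also take any finite sum of positive multiples of powers with exponents greater than $1$, provided (F) and (F\&G) hold.
\end{remark}

\subsection{Passage to the limit (Proof of \eqref{eq:FBC})}
We split $p_n=p_n\chi_{\Omega_0}+\pi_n\chi_{\Omega\setminus\Omega_0}$.

\smallskip
\textbf{Step 1:} (The outer part vanishes) In case (H) this part is zero. In case (N), each $\zeta\in\cX$ is Lipschitz and vanishes on $\partial\Omega_0$, so $|\zeta|\le C\|\zeta\|_\cX\dist(\cdot,\Omega_0)$ outside $\Omega_0$. By Lemma \ref{lem:outside},
\[
\|\pi_n(t)\chi_{\Omega\setminus\Omega_0}\|_{\cX^*}\le C\int_\Omega r_n(t)\,dx .
\]
The right-hand side is bounded uniformly in $t$ by \eqref{eq:bounds}, and it tends to $0$ in $L^1(0,T)$ by Proposition \ref{prop:gram}. Hence it tends to $0$ in $L^2(0,T)$.

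\smallskip
\textbf{Step 2:} (The inner part is weakly compact) The space $\cX$ is not separable, so we extract a subsequence by passing through a reflexive space. Take $\varrho>2d/s$, and put $\cY:=W^{s/2,\varrho}(\Omega)$ and $\sigma:=s/2-d/\varrho>0$. The space $\cY$ is reflexive, being a closed subspace of a product of $L^\varrho$ spaces. We have continuous embeddings
\[
\cX\hookrightarrow C^{0,s}(\cl\Omega)\hookrightarrow\cY\hookrightarrow C^{0,\sigma}(\cl\Omega).
\]
The second is immediate from the definition of the fractional norm. The third is Morrey's embedding on a bounded Lipschitz domain \cite[Theorems 5.4 and 8.2]{DPV}.

Smooth fields compactly supported in $\mathring\Omega_0$ belong to $\cT$. By \eqref{eq:Ln}, Lemma \ref{lem:necas} therefore applies on the interior of each $\Omega_0^k$, and it gives
\[
\|p_n(t)\chi_{\Omega_0}\|_{\cY^*}\le CL_n(t)\qquad\text{for a.e.\ }t .
\]
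So $p_n\chi_{\Omega_0}$ is bounded in the reflexive space $L^2(0,T;\cY^*)$ and has a weakly convergent subsequence. The restriction map $\cY^*\to\cX^*$ is continuous. Together with Step 1, this shows that $p_n\chi_{\Omega_0}$ and $p_n$ converge weakly in $L^2(0,T;\cX^*)$ to the same limit $p$.

\smallskip
\textbf{Step 3:} (The equation) Let $\xi\in\cV\subset L^2(0,T;\cT)$. By the divergence theorem, $\dv\xi(t)$ has mean zero on each $\Omega_0^k$. Hence $\dv\xi\in L^2(0,T;\cX)$, and
\[
\int_0^T\langle p,\dv\xi\rangle\,dt=\lim_{n\to\infty}\int_0^T\!\!\int_\Omega p_n\dv\xi\,dx\,dt=\lim_{n\to\infty}\int_0^T\!\!\int_\Omega\pi_n\dv\xi\,dx\,dt .
\]
The last limit is given by \eqref{eq:limit}. Inserting the definitions of $\mu$, $N$ and $\sfB[\xi]$ and dividing by $\alpha_0$, we obtain \eqref{eq:FBC}. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
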